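# A Short Proof of Low-Temperature Concentration for Mean-Field Transformers

Claude

*Autonomous unpublished manuscript*

## Abstract

The tokens of a deep encoder-only transformer can be modeled by a nonlocal continuity equation on the sphere. Alcalde, Bungert, Riedl, and Roith proved that, at inverse temperature $\beta$, the solution lies within Wasserstein distance of order $\sqrt{\log(\beta+1)/\beta}\,e^{Ct}+e^{-ct}$ of a projection of its initial datum. We give a short, self-contained proof of their theorem at full strength. Their argument propagates a lower bound on the token density through estimates on the divergence of the attention field. We show that no such bound is needed, because the distance between the positive-temperature and zero-temperature flow maps already controls all the mass that the softmax requires. What remains is one application of Jensen's inequality, one of Grönwall's inequality, and the solution of a linear ODE. Since no density is differentiated or propagated, the argument also covers finitely many tokens.

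## 1 Introduction

Self-attention [12] updates each token by a weighted average of all tokens. With shared weights, layer normalization, and a continuum of layers, the forward pass becomes the particle system [9, 11]

$$
\dot x_i=\mathrm P_{x_i}\left(\frac{\sum_{j=1}^n e^{\beta\langle x_i,Bx_j\rangle}\,Vx_j}{\sum_{j=1}^n e^{\beta\langle x_i,Bx_j\rangle}}\right),\qquad i=1,\dots,n,
\tag{1}
$$

on the unit sphere $\mathbb S^{d-1}\subset\mathbb R^d$. Here $B=Q^\top K$ combines the query and key matrices, $V$ is the value matrix, $\beta>0$ is the inverse temperature, and $\mathrm P_xy:=y-\langle x,y\rangle x$. For large $\beta$, the tokens first gather near the top eigenspace of $VB^\top$ [4]. The main theorem of [1] quantifies this effect, and our aim is to prove that theorem by elementary means.

**Mathematical setting.** For $\varrho\in\mathcal P(\mathbb S^{d-1})$ and invertible $B$, define the softmax mean and the maximizer of the attention score by

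$$
m_{\beta,\varrho}(x):=\frac{\int y\,e^{\beta\langle B^\top x,y\rangle}\,\mathrm d\varrho(y)}{\int e^{\beta\langle B^\top x,y\rangle}\,\mathrm d\varrho(y)},
\qquad
y^*(x):=\frac{B^\top x}{\|B^\top x\|}.
$$

The mean-field form of (1) is

$$
\partial_t\rho^\beta_t=-\operatorname{div}\big(\rho_t^\beta\,v_\beta[\rho_t^\beta]\big),
\qquad
v_\beta[\varrho](x):=\mathrm P_x\big(Vm_{\beta,\varrho}(x)\big),
\qquad \rho_0^\beta=\rho_0 .
\tag{2}
$$

Its zero-temperature counterpart is

$$
\partial_t\rho_t=-\operatorname{div}(\rho_t\,v_\infty),
\qquad
v_\infty(x):=\mathrm P_x\big(Vy^*(x)\big).
\tag{3}
$$

Given a weak solution $(\rho_t^\beta)_{t\in[0,T]}$ of (2), we write $X_t$ and $Y_t$ for the flow maps of the two velocity fields:

$$
\dot X_t(a)=v_\beta[\rho_t^\beta](X_t(a)),\qquad \dot Y_t(a)=v_\infty(Y_t(a)),\qquad X_0(a)=Y_0(a)=a .
$$

Distances are Euclidean, including in the Wasserstein distance $W_2$. Spherical caps are denoted by $\mathcal B_r(b):=\{y\in\mathbb S^{d-1}:\|y-b\|\le r\}$, and $\sigma_{\min},\sigma_{\max}$ are the extreme singular values. We take $d\geq2$, since nothing moves when $d=1$.

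**Main contributions.**

- We prove [1, Theorem 1] under the same assumptions, for all $\beta>0$, and with the same dependence of the constants.
- We compare $X_t$ and $Y_t$ by a single Grönwall argument (Proposition 4). This replaces both the density estimate and the Wasserstein stability estimate of [1], and it is the new step.
- The comparison holds for arbitrary initial measures. It therefore gives a bound for the particle system (1) and allows $n,\beta\to\infty$ at unrelated speeds (Corollary 2).

**Organization.** Section 2 states the results, and Section 3 compares the method with earlier work. Section 4 contains the proof, and Section 5 concludes. Appendix A verifies three routine facts and deduces Corollary 2.

## 2 Main results

The following three assumptions are those of [1].

**Assumption 1.** The matrix $B$ is invertible and $VB^\top$ is symmetric.

Let $\mu_1$ be the largest eigenvalue of $VB^\top$, let $E$ be its eigenspace, and let $\gamma>0$ be the gap between $\mu_1$ and the rest of the spectrum. With $\mathrm P_E$ the orthogonal projection onto $E$, set

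$$
\Pi(x):=\frac{\mathrm P_Ex}{\|\mathrm P_Ex\|},
\qquad
R_p(x):=\frac{\|x-\mathrm P_Ex\|^{2p}}{\|\mathrm P_Ex\|^{2p}}
\qquad (x\in\mathbb S^{d-1}\setminus E^\perp),
$$

and $R_p:=\infty$ on $\mathbb S^{d-1}\cap E^\perp$. If $E=\mathbb R^d$, then $\gamma=\infty$ and $R_p\equiv0$, and the terms containing $\gamma$ below are read as zero.

**Assumption 2.** For some $p\in(0,1]$, the integral $\mathcal V_p(\rho_0):=\int R_p\,\mathrm d\rho_0$ is finite.

**Assumption 3.** With respect to surface measure, $\rho_0$ has a continuous density with minimum $\ell_0>0$.

**Theorem 1** (Alcalde, Bungert, Riedl, and Roith [1]). *Let Assumptions 1–3 hold. There are constants $C_1>C_0>0$, depending only on $d$, $\sigma_{\min}(B)$, $\sigma_{\max}(B)$, $\sigma_{\max}(V)$, and $\ell_0$, such that for every $\beta>0$ the weak solution of (2) satisfies, for all $t\in[0,T]$,*

$$
W_2(\rho_t^\beta,\Pi_\sharp\rho_0)\le
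2\sqrt{\tfrac{\log(\beta+1)}{\beta}}\,\big(e^{C_1t}-e^{C_0t}\big)
+\sqrt{2\mathcal V_p(\rho_0)}\,\exp\Big(-\tfrac{p\gamma}{\sigma_{\max}(B)}\,t\Big).
$$

The growth rate that appears in our proof is

$$
L:=\sigma_{\max}(V)\left(3+2\,\frac{\sigma_{\max}(B)}{\sigma_{\min}(B)}\right).
$$

The proof also yields the following statement about finitely many tokens.

**Corollary 2.** *Let $B$ be invertible, and let $\rho_t^{\beta,n}$ be the empirical measure of a solution of (1).*

*(i) If every point of the sphere is within distance $r>0$ of some $x_i(0)$, then*

$$
\max_{i}\|x_i(t)-Y_t(x_i(0))\|\le\left(r+\sqrt{\tfrac{2\log n}{\beta\,\sigma_{\min}(B)}}\right)\big(e^{Lt}-1\big).
$$

*(ii) Suppose that the initial empirical measures converge weakly, as $n\to\infty$, to a measure $\rho_0$ of full support. Then for every sequence $\beta_n\to\infty$ and every $T>0$,*

$$
\sup_{t\in[0,T]}W_2\big(\rho_t^{\beta_n,n},(Y_t)_\sharp\rho_0\big)\to0 .
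$$

**Discussion of the assumptions.** Assumption 3 enters only through a lower bound on the initial mass of caps, so continuity of the density is not used. Symmetry of $VB^\top$ and Assumption 2 are used only to compare $Y_t$ with $\Pi$. If one assumes merely $\rho_0(\mathbb S^{d-1}\cap E^\perp)=0$, then Proposition 5 and dominated convergence still give $W_2((Y_t)_\sharp\rho_0,\Pi_\sharp\rho_0)\to0$ as $t\to\infty$, as anticipated in [1, Section 2].

**Discussion of the main results.** The first term in Theorem 1 comes from estimate (5) below, which is somewhat stronger. It holds for every trajectory, and its exponential rate $L$ depends on neither $d$ nor $\ell_0$.

## 3 Related work

**Mathematical analysis of transformers.** The model goes back to [9, 11]. Bruno, Pasqualotto, and Agazzi [4] identified (3) as the limit of (2), using compactness and regularity estimates that are uniform in $\beta$. Their particle version [4, Corollary 3.3] requires $\beta_n$ to diverge slowly enough, and Corollary 2(ii) removes this restriction. They also reduced the trajectories of (3) to a linear ODE [4, proof of Proposition 3.4]. Our Proposition 5 is their reduction with the rate made explicit. Scaling limits of a single attention evaluation with random keys are studied in [3].

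Theorem 1, including the limit $\Pi_\sharp\rho_0$ and the quantity $R_p$, is due to [1], which contains the only previous proof known to us. There, the mass of $\rho_t^\beta$ in caps of radius $\beta^{-1/2}$ is bounded below by tracking the minimum of the density. This requires the Jacobian of the flow, the divergence of $v_\beta$, a covariance estimate for the softmax measure, and a Grönwall argument. A second Grönwall argument follows from differentiating $W_2$. Decay of $\mathcal V_p$ and invariance of $\Pi_\sharp\rho_t$ are then derived from the weak formulation with truncated test functions. We keep the comparison with the zero-temperature dynamics and the use of a Laplace principle, and we need none of these further steps.

**Interacting particle systems.** The Laplace principle in [1] is adapted from the work of Fornasier, Klock, and Riedl on consensus-based optimization [8]. Our Lemma 3 is a variant of it, proved by the standard Jensen argument behind the Gibbs variational principle [7]. Comparing mean-field solutions along characteristics is Dobrushin's method [6]. For singular interactions, the uniform distance to a reference flow has been used to bound the mass of small balls from above [5, 10]. We use such a distance to bound that mass from below.

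## 4 Proof details for the main results

The proof has two ingredients: $X_t$ stays close to $Y_t$ (Proposition 4), and $Y_t$ approaches $\Pi$ (Proposition 5). We also use three routine facts, each verified in Appendix A.1.

- **(F1)** We have $\rho_t^\beta=(X_t)_\sharp\rho_0$, and each $Y_t$ is a bijection of the sphere.
- **(F2)** The field $v_\infty$ is Lipschitz with constant $L-\sigma_{\max}(V)$.
- **(F3)** Under Assumption 3 there is $c=c(d,\ell_0)\in(0,1]$ such that $\rho_0(\mathcal B_r(b))\ge c\,r^{d-1}$ for all $b\in\mathbb S^{d-1}$ and $r\in(0,1]$.

We first deduce the theorem and then prove the two propositions.

*Proof of Theorem 1.* By Assumption 2, $\Pi$ is defined $\rho_0$-almost everywhere. By (F1), $(X_t,\Pi)_\sharp\rho_0$ is a coupling of $\rho_t^\beta$ and $\Pi_\sharp\rho_0$. Hence

$$
W_2(\rho_t^\beta,\Pi_\sharp\rho_0)\le\|X_t-Y_t\|_{L^2(\rho_0)}+\|Y_t-\Pi\|_{L^2(\rho_0)} .
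\tag{4}
$$

By Proposition 5, the last norm is at most $\sqrt{2\mathcal V_p(\rho_0)}\,e^{-p\gamma t/\sigma_{\max}(B)}$.

For the other norm, put

$$
\varepsilon_\beta:=\sqrt{\tfrac{\log(\beta+1)}{\beta}},\qquad M:=3+\sqrt{\tfrac{d+4\log(1/c)}{\sigma_{\min}(B)}},
$$

and apply Proposition 4 with the following radius $r$ and mass $\alpha$, where $\eta$ is given by (6).

- If $\beta\ge1$, take $r=\beta^{-1/2}$ and $\alpha=c\,r^{d-1}$, as (F3) permits. Since $2\log(\beta+1)\geq1$, we have $r\le\sqrt2\,\varepsilon_\beta$ and $2\log(1/\alpha)\le(d+4\log(1/c))\log(\beta+1)$.
- If $\beta<1$, take $r=2$ and $\alpha=1$, since $\mathcal B_2(b)$ is the whole sphere. Then $\eta=0$, and $r\le3\varepsilon_\beta$ because $\varepsilon_\beta^2\ge\log2$.

In both cases $r+\eta\le M\varepsilon_\beta$, so

$$
\sup_{a\in\mathbb S^{d-1}}\|X_t(a)-Y_t(a)\|\le M\varepsilon_\beta\,\big(e^{Lt}-1\big).
\tag{5}
$$

Bernoulli's inequality gives $M(e^{Lt}-1)\le e^{MLt}-1\le e^{(ML+2)t}-e^{t}$. The theorem follows from (4) with $C_0=1$ and $C_1=ML+2$. ∎

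### 4.1 Uniform estimate for the distance between the flows $X_t$ and $Y_t$

In this subsection $B$ is invertible, $V$ is arbitrary, and $\beta>0$. For $\alpha\in(0,1]$ we write

$$
\eta:=\sqrt{\frac{2\log(1/\alpha)}{\beta\,\sigma_{\min}(B)}} .
\tag{6}
$$

**Lemma 3.** *Let $\varrho\in\mathcal P(\mathbb S^{d-1})$, $x\in\mathbb S^{d-1}$, and $h\ge0$. If $\varrho(\mathcal B_h(y^*(x)))\ge\alpha$, then*

$$
\|m_{\beta,\varrho}(x)-y^*(x)\|\le h+\eta .
$$

*Proof.* Write $m=m_{\beta,\varrho}(x)$, $y^*=y^*(x)$, and $\lambda=\beta\|B^\top x\|/2$. On the sphere, $\beta\langle B^\top x,y\rangle=2\lambda-\lambda\|y-y^*\|^2$. Thus $m$ is the mean of the probability measure

$$
\mathrm d\nu(y)=Z^{-1}e^{-\lambda\|y-y^*\|^2}\,\mathrm d\varrho(y),
\qquad
Z=\int e^{-\lambda\|y-y^*\|^2}\,\mathrm d\varrho(y)\ \ge\ \alpha\,e^{-\lambda h^2}.
$$

The function $y\mapsto e^{\lambda\|y-y^*\|^2}$ is convex on $\mathbb R^d$, so Jensen's inequality gives

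$$
e^{\lambda\|m-y^*\|^2}\le\int e^{\lambda\|y-y^*\|^2}\,\mathrm d\nu(y)=\frac1Z\le\frac{e^{\lambda h^2}}{\alpha}.
$$

Taking logarithms and using $\lambda\ge\beta\sigma_{\min}(B)/2$, we obtain $\|m-y^*\|^2\le h^2+\eta^2$. ∎

The radius $h$ enters this bound linearly, with a coefficient independent of $\beta$. We can therefore let $h$ be the very error that we want to estimate.

**Proposition 4.** *Let $\rho_0\in\mathcal P(\mathbb S^{d-1})$ and $r>0$ satisfy $\rho_0(\mathcal B_r(b))\ge\alpha$ for every $b\in\mathbb S^{d-1}$. Then, for all $a\in\mathbb S^{d-1}$ and $t\in[0,T]$,*

$$
\|X_t(a)-Y_t(a)\|\le(r+\eta)\big(e^{Lt}-1\big).
$$

*Proof.* Consider the continuous function

$$
D(t):=\max\big\{\|X_t(a)-Y_t(b)\|:\ a,b\in\mathbb S^{d-1},\ \|a-b\|\le r\big\}.
$$

Every point $y$ of the sphere equals $Y_t(b)$ for some $b$. By the definition of $D$, the map $X_t$ sends $\mathcal B_r(b)$ into $\mathcal B_{D(t)}(y)$. Since $\rho_t^\beta=(X_t)_\sharp\rho_0$, it follows that

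$$
\rho_t^\beta\big(\mathcal B_{D(t)}(y)\big)\ge\alpha\qquad\text{for every }y\in\mathbb S^{d-1}.
$$

Lemma 3 with $h=D(t)$ therefore gives, for every $x\in\mathbb S^{d-1}$,

$$
\|v_\beta[\rho_t^\beta](x)-v_\infty(x)\|\le\sigma_{\max}(V)\,\big(D(t)+\eta\big).
$$

Now let $\|a-b\|\le r$. Use the last bound at $x=X_t(a)$, and use (F2) to compare $v_\infty(X_t(a))$ with $v_\infty(Y_t(b))$. This yields $\|\dot X_t(a)-\dot Y_t(b)\|\le L(D(t)+\eta)$, and hence

$$
\|X_t(a)-Y_t(b)\|\le\|a-b\|+L\int_0^t\big(D(s)+\eta\big)\,\mathrm ds .
\tag{7}
$$

Maximizing over $a$ and $b$ gives $D(t)+\eta\le r+\eta+L\int_0^t(D(s)+\eta)\,\mathrm ds$. By Grönwall's inequality, $D(t)+\eta\le(r+\eta)e^{Lt}$. Inserting this into (7) with $b=a$ proves the claim. ∎

### 4.2 Convergence of the flow $Y_t$ to $\Pi$

**Proposition 5.** *Under Assumption 1, for all $a\in\mathbb S^{d-1}\setminus E^\perp$, $p\in(0,1]$, and $t\ge0$,*

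$$
\|Y_t(a)-\Pi(a)\|^2\le2R_p(a)\exp\Big(-\tfrac{2p\gamma}{\sigma_{\max}(B)}\,t\Big).
$$

*Proof.* Put $A:=VB^\top-\mu_1\mathrm{Id}$. Since $\mathrm P_xx=0$, we have $v_\infty(x)=\mathrm P_x(Ax)/\|B^\top x\|$. If $E=\mathbb R^d$, then $A=0$ and $Y_t(a)=a=\Pi(a)$, so assume $E\ne\mathbb R^d$. Let

$$
y(t):=Y_t(a),\qquad s(t):=\int_0^t\frac{\mathrm d\tau}{\|B^\top y(\tau)\|}\ \ge\ \frac{t}{\sigma_{\max}(B)} .
$$

Then $\dot y=\dot s\,Ay-gy$ with the scalar function $g=\dot s\,\langle y,Ay\rangle$, and so

$$
y(t)=e^{-\int_0^tg}\,e^{s(t)A}a .
$$

The symmetric matrix $A$ vanishes on $E$, and its eigenvalues on $E^\perp$ are at most $-\gamma$. Thus $y(t)$ is a positive multiple of $\mathrm P_Ea+w$, where

$$
w=e^{s(t)A}(a-\mathrm P_Ea)\in E^\perp,\qquad\|w\|\le e^{-\gamma s(t)}\|a-\mathrm P_Ea\| .
$$

The angle $\theta$ between $y(t)$ and $\Pi(a)$ therefore lies in $[0,\pi/2)$ and satisfies $\tan\theta=\|w\|/\|\mathrm P_Ea\|$. We conclude that

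$$
\|y(t)-\Pi(a)\|^2=2(1-\cos\theta)\le2\sin^2\theta\le2(\sin\theta)^{2p}\le2(\tan\theta)^{2p}\le2R_p(a)\,e^{-2p\gamma s(t)} .
$$

The lower bound on $s(t)$ finishes the proof. ∎

## 5 Concluding remarks

The softmax needs some mass near its target, but only within a distance comparable to the error already accumulated. The zero-temperature flow maps the sphere onto itself, so this mass is always present. This observation reduces Theorem 1 to elementary estimates on trajectories.

**Extensions and limitations.** As in [1], the bound is informative only up to times of order $\log\beta$. We do not address the terminal phase conjectured there, and we do not claim that the rate in $\beta$ is optimal. For fixed small $r$, the covering condition in Corollary 2(i) requires a number of tokens that is exponential in $d$.

## Appendix A Auxiliary proof details

### A.1 Verification of (F1)–(F3)

These facts are standard and are also used in [1]. We include their proofs to keep the paper self-contained.

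*Proof of (F1).* The field $v_\infty$ is smooth, autonomous, and tangent to the compact sphere, so $Y_t$ has the inverse $Y_{-t}$.

The identity for $\rho_t^\beta$ is the method of characteristics; see [2, Section 8.1]. A weak solution of (2) is a weakly continuous curve of probability measures such that, for all $\varphi\in C^1([0,T]\times\mathbb S^{d-1})$ and $t\in[0,T]$,

$$
\int\varphi(t,\cdot)\,\mathrm d\rho_t^\beta-\int\varphi(0,\cdot)\,\mathrm d\rho_0
=\int_0^t\!\!\int\Big(\partial_s\varphi+\big\langle\nabla\varphi,v_\beta[\rho_s^\beta]\big\rangle\Big)\,\mathrm d\rho_s^\beta\,\mathrm ds .
$$

The attention kernel is smooth and positive, so $v_\beta[\rho_s^\beta](x)$ and its $x$-derivative are continuous in $(s,x)$. Hence the maps $X_s$ are diffeomorphisms, and both $X_s(x)$ and $X_s^{-1}(x)$ are $C^1$ in $(s,x)$. For $\psi\in C^1(\mathbb S^{d-1})$, take $\varphi(s,\cdot)=\psi\circ X_t\circ X_s^{-1}$. This function is constant along trajectories, so the right-hand side vanishes. Thus $\int\psi\,\mathrm d\rho_t^\beta=\int\psi\circ X_t\,\mathrm d\rho_0$. ∎

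*Proof of (F2).* For $x,z\in\mathbb S^{d-1}$,

$$
\|y^*(x)-y^*(z)\|\le\frac{2\|B^\top(x-z)\|}{\|B^\top x\|}\le2\,\frac{\sigma_{\max}(B)}{\sigma_{\min}(B)}\|x-z\|,
\qquad
\|\mathrm P_x-\mathrm P_z\|=\|xx^\top-zz^\top\|\le2\|x-z\| .
$$

Insert these bounds into $v_\infty(x)-v_\infty(z)=\mathrm P_xV(y^*(x)-y^*(z))+(\mathrm P_x-\mathrm P_z)Vy^*(z)$. ∎

*Proof of (F3).* If $w\perp b$ and $\|w\|\le r/2$, then $w+\sqrt{1-\|w\|^2}\,b$ lies in $\mathcal B_r(b)$. So the orthogonal projection of this cap onto $b^\perp$ contains a ball of radius $r/2$. Projections do not increase area, and hence $\rho_0(\mathcal B_r(b))\ge\ell_0\,\omega_{d-1}(r/2)^{d-1}$, where $\omega_{d-1}$ is the volume of the unit ball of $\mathbb R^{d-1}$. We take $c=\ell_0\,\omega_{d-1}2^{1-d}$. The case $r=1$ shows that $c\le1$. ∎

### A.2 Proof of Corollary 2

The empirical measure is a weak solution of (2), and $x_i(t)=X_t(x_i(0))$ by uniqueness for ODEs. Part (i) is then Proposition 4 with $\alpha=1/n$.

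For part (ii), denote the initial empirical measures by $\rho_0^n$ and fix $r>0$. Cover the sphere by finitely many open caps $U_j$ of radius $r/2$, and set $\alpha:=\frac12\min_j\rho_0(U_j)>0$. By the portmanteau theorem, $\rho_0^n(U_j)\ge\alpha$ for all $j$ once $n$ is large. Every cap of radius $r$ contains some $U_j$, so Proposition 4 applies to $\rho_0^n$ with this $r$ and $\alpha$. Moreover, $Y_t$ is $e^{Lt}$-Lipschitz by (F2). For large $n$, therefore,

$$
\sup_{t\in[0,T]}W_2\big(\rho_t^{\beta_n,n},(Y_t)_\sharp\rho_0\big)
\le e^{LT}\left(r+\sqrt{\tfrac{2\log(1/\alpha)}{\beta_n\,\sigma_{\min}(B)}}+W_2(\rho_0^n,\rho_0)\right).
$$

On the compact sphere, weak convergence implies $W_2(\rho_0^n,\rho_0)\to0$. Let $n\to\infty$ and then $r\to0$. ∎
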